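\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\up}{\rightsquigarrow}

\title{Exact Lagrangian Caps in Genus One and without Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer two questions of F.~Lin on exact Lagrangian caps of Legendrian knots in the standard contact $\R^3$. First, we show that the right-handed trefoil with $\tb=-1$ and rotation number zero has an exact Lagrangian cap of genus one, the least genus possible. As a consequence, we determine which Legendrian positive torus knots have orientable exact caps. Second, we show that a knot with an exact cap need not be stabilized. A max-tb representative of $m(10_{132})$ has a non-orientable exact cap, and every non-destabilizable knot is a connected summand of infinitely many non-destabilizable knots with orientable exact caps.
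\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article, we construct exact Lagrangian caps for Legendrian knots in $\R^3_{\st}$ that have very few stabilizations, or none at all. A cap of $\La$ is an embedded exact Lagrangian surface in the symplectization with negative end $\La$ and no positive end. Caps belong to the flexible side of symplectic topology. In higher dimensions, Eliashberg and Murphy proved an $h$-principle for caps of loose Legendrians~\cite{EM}. In the opposite direction, Dimitroglou Rizell showed that a Legendrian with a cap has acyclic Legendrian dg-algebra over $\Z_2$~\cite{DR15}.

For knots, the basic existence theorem is due to Lin~\cite{Lin}, who built on work of Sauvaget~\cite{Sau}: every Legendrian knot has an orientable cap after sufficiently many stabilizations. Capovilla-Searle and Traynor showed that any two stabilized knots are joined by a non-orientable exact cobordism~\cite{CST}, so one stabilization suffices for a non-orientable cap. More recently, stabilizations have been used to produce non-decomposable concordances~\cite{DR24,DRG,Gua}.

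An orientable cap $L$ of a knot $\La$ satisfies
\begin{equation}\label{eq:classical}
\tb(\La)=\chi(L)=1-2g(L),\qquad \rot(\La)=0,
\end{equation}
and the slice-Bennequin inequality then forces $g(L)\geq 1$; see~\cite{Cha,Lin}. Lin's caps all pass through the unknot with $\tb=-3$, so they have genus at least two. His paper closes with the following questions~\cite[Questions 1 and 2]{Lin}.
\begin{enumerate}
\item Does some Legendrian knot have an exact Lagrangian cap of genus one?
\item Does some non-destabilizable Legendrian knot have an exact Lagrangian cap?
\end{enumerate}

\subsection{Main results}
We answer both questions affirmatively. Write $S_\pm$ for the two stabilizations and $T$ for the max-tb right-handed trefoil.

\begin{thm}[Theorem~\ref{thm:genusone}]\label{thm:A}
The knot $S_+S_-(T)$ has an orientable exact Lagrangian cap of genus one.
\end{thm}

The proof uses a version of the diagram calculus of Sauvaget and Lin. Lin's criterion for exactness requires that any two components merged by a saddle project to disjoint disks. We avoid this restriction by prescribing the height at each crossing of a Legendrian lift and deducing the areas of the diagram from the heights. Exactness is then automatic, and the construction reduces to a short list of linear inequalities on a weighted plane graph.

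Theorem~\ref{thm:A} leads to a complete answer for positive torus knots. For these knots, the restrictions coming from~\eqref{eq:classical} and the slice genus are the only ones.

\begin{thm}[Theorem~\ref{thm:torus}]\label{thm:B}
A Legendrian positive torus knot $\La$ of genus $g\geq 1$ has an orientable exact Lagrangian cap if and only if $\rot(\La)=0$ and $\tb(\La)\leq 1-2g$.
\end{thm}

A knot answering the second question must have acyclic dg-algebra, so it cannot have an augmentation or a normal ruling. Sivek showed that acyclicity can occur for a max-tb knot, of type $m(10_{132})$~\cite{Siv}. We find a cap in the same knot type.

\begin{thm}[Theorems~\ref{thm:maxtb} and~\ref{thm:orientable}]\label{thm:C}\leavevmode
\begin{enumerate}
\item There is a max-tb Legendrian representative of $m(10_{132})$ that has a non-orientable exact Lagrangian cap. It also has an exact Lagrangian cobordism to every Legendrian knot.
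\item Every non-destabilizable Legendrian knot is a connected summand of infinitely many non-destabilizable Legendrian knots that have orientable exact Lagrangian caps.
\end{enumerate}
\end{thm}

The main point is that a single saddle can take a non-destabilizable knot at the negative end to a stabilized link at the positive end. We exhibit such saddles on rectangular diagrams, where a theorem of Dynnikov and Prasolov~\cite{DP} makes non-destabilizability a finite check. In higher dimensions, it is known that attaching handles can make a rigid object flexible; see the non-loose Legendrians with caps in~\cite{DR15} and the subflexible domains of Murphy and Siegel~\cite{MS}.

\subsection{Further questions}
Theorem~\ref{thm:C} shows that caps do not characterize stabilized knots. We do not know whether the obstruction of~\cite{DR15} is complete.

\begin{question}
Does every Legendrian knot with acyclic dg-algebra over $\Z_2$ have a possibly non-orientable exact Lagrangian cap?
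\end{question}

The knots in Theorem~\ref{thm:C}(2) are composite, and we do not show that they maximize $\tb$.

\begin{question}
Can a prime max-tb Legendrian knot have an orientable exact Lagrangian cap?
\end{question}

\section{Background on Exact Lagrangian Cobordisms}\label{sec:background}

In this section, we fix conventions and state the results that we use from the literature. We then describe three ways of producing saddle cobordisms in the front projection.

\subsection{Cobordisms and caps}
Let $\R^3_{\st}=(\R^3,\ker(dz-y\,dx))$. We write its symplectization as $(0,\infty)\times\R^3$, with Liouville form $\lambda=s(dz-y\,dx)$.

\begin{defn}
An \emph{exact Lagrangian cobordism} from $\La_-$ to $\La_+$ is an embedded surface $L\subset(0,\infty)\times\R^3$ with the following properties. It is the cylinder over $\La_-$ for small $s$ and the cylinder over $\La_+$ for large $s$, it is compact in between, and $\lambda|_L$ has a primitive that is constant on each of these two ends. A \emph{cap} of $\La$ is such a cobordism from $\La$ to $\emptyset$.
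\end{defn}

Exact cobordisms can be concatenated. A Legendrian link is \emph{non-destabilizable} if it is not Legendrian isotopic to a stabilization.

\begin{thm}[{\cite[Theorem 1 and Lemma 1]{Lin}}]\label{thm:lin}
Let $\La$ be a Legendrian knot.
\begin{enumerate}
\item There is an orientable exact cobordism from $S_+S_-(\La)$ to $\La$.
\item If $\rot(\La)=0$, then $S_+^nS_-^n(\La)$ has an orientable cap for all large $n$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{CST}}]\label{thm:cst}
There is a non-orientable exact cobordism from any stabilized Legendrian knot to any other.
\end{thm}

\subsection{Saddles in the front projection}
We record a front as a word read from left to right, numbering the strands from the top. The letters $\ell_m$, $r_m$ and $\sigma_m$ denote a left cusp, a right cusp and a crossing on the strands $m$ and $m+1$. A Reidemeister~I move inserts $\ell_m\sigma_{m+1}r_m$ or $\ell_{m+1}\sigma_mr_{m+1}$ into strand $m$. A stabilization inserts $\ell_mr_{m+1}$ or $\ell_{m+1}r_m$.

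Legendrian isotopies give exact cobordisms, and there is an exact \emph{saddle} cobordism from the front $u\,r_m\ell_m\,v$ to the front $uv$; see~\cite{Cha,EHK,BST}. We call the first front a \emph{pinch} of the second. For oriented links, a saddle or pinch is \emph{oriented} if the two orientations agree away from the modification.

We write $\La\up\La'$ if $\La'$ is obtained from $\La$ by isotopies and oriented saddles. There is then an orientable exact cobordism from $\La$ to $\La'$. A small zigzag or connected summand can be kept away from the saddles, so this relation is preserved by stabilizing both sides or by adding the same summand to both sides.

Part (2) of the next lemma is a form of the argument for~\cite[Proposition 1]{Lin}.

\begin{lem}\label{lem:saddles}\leavevmode
\begin{enumerate}
\item The front $u\,r_m\,v$ is Legendrian isotopic to a pinch of $u\,\sigma_{m+1}r_m\,v$.
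\item If a link $\La'$ is obtained from a knot $\La$ by isotopies and $n$ oriented pinches, then $S_+^nS_-^n(\La)\up\La'$.
\item For every oriented two-component link $\La$ there is a knot $\La'$ with $\La\up\La'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), a Reidemeister~I move changes $r_m$ into $r_m\ell_m\sigma_{m+1}r_m$. Note that the resulting saddle is oriented when the strands $m+1$ and $m+2$ point in the same direction.

For (2), consider an oriented pinch between the strands $m$ and $m+1$. Insert the zigzags $\ell_mr_{m+1}$ and $\ell_{m+1}r_{m+2}$ into these strands. The zigzags have the same shape and the strands have opposite directions, so the two stabilizations have opposite signs. An oriented saddle changes $\ell_mr_{m+1}\ell_{m+1}r_{m+2}$ into $\ell_mr_{m+2}$, which is planar isotopic to $r_m\ell_m$. This treats a single pinch of any link. For $n$ pinches we work backwards from the last one, drawing the zigzags needed by later pinches away from the site of the current one. In the end all the zigzags lie on the knot $\La$.

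For (3), we may assume that some vertical line meets both components. On this line there are two adjacent strands from different components. Apply the second kind of Reidemeister~I move to the upper strand. This creates a right cusp directly above the lower strand, and the lower branch of the cusp points opposite to the upper strand. Repeating the move on that branch if necessary, we arrange that it points in the same direction as the lower strand. The saddle in (1) is now oriented and merges the two components.
\end{proof}

\section{Movies of Weighted Plane Graphs}\label{sec:movies}

In this section, we reduce the construction of caps to combinatorics. We first describe exact Lagrangian surfaces by the slices of their Legendrian lifts, as is done in~\cite{EHK,BST}. We then encode the slices by weighted plane graphs. Our moves on graphs correspond to the moves $R_0$, $R_2$ and $H_1$ of~\cite{Lin}. We give their construction in full because we need exactness for arbitrary saddles.

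\subsection{Movies}
Equip $\R^5$ with coordinates $(s,x,y,\eta,z)$ and the contact form $dz-y\,dx-\eta\,ds$.

\begin{defn}
A \emph{movie} is a Legendrian immersion of a compact surface $\Sigma$ into $\{s_0\leq s\leq s_1\}\subset\R^5$ such that $s_0,s_1$ are regular values of $s$, $\partial\Sigma=s^{-1}\{s_0,s_1\}$, and the projection $\pi=(s,x,y,\eta)\colon\Sigma\to\R^4$ is an embedding.
\end{defn}

The map $(x,y,z)$ sends each regular level of $s$ to an immersed Legendrian curve in $\R^3_{\st}$, called a \emph{slice}. A slice is \emph{generic} if its $xy$-projection has only transverse double points. Conversely, a smooth family of Legendrian immersions $\gamma_s$ gives a Legendrian surface with
\[
\eta=\partial_sz-y\,\partial_sx .
\]
This surface is a movie exactly when $\eta$ separates any two points with the same $(s,x,y)$. If we follow a crossing through the family, then the height difference $h=z_1-z_2$ of its two branches satisfies
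\begin{equation}\label{eq:height}
\frac{dh}{ds}=\eta_1-\eta_2 .
\end{equation}
In a movie this derivative is non-zero, and we call its sign the \emph{direction} of the crossing. The height itself is allowed to vanish.

A \emph{strict map} is a contactomorphism between open subsets of $\R^3$ that preserves $dz-y\,dx$ and covers an area-preserving diffeomorphism in the $xy$-plane. Applied to $(x,y,z)$, a strict map takes movies to movies and preserves heights and directions. We also use the standard neighborhood theorem in the following form. Legendrian immersions near a given one $\gamma$ are the $1$-jets of functions $f$ on the domain of $\gamma$, and for a family $f_s$ we have $\eta=\partial_sf_s$.

\begin{lem}\label{lem:glue}
Suppose that the last slice of one movie is generic and equals the first slice of another, with the same direction at each crossing. Then the union of the two movies can be smoothed to a movie.
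\end{lem}

\begin{proof}
Put the common slice at $s=0$, and write the nearby slices as the $1$-jets of functions $f_s$ with $f_0=0$. The two one-sided derivatives of $f_s$ at $s=0$ satisfy the same strict inequality at the two preimages of each crossing. So does every convex combination of them. Smooth $f_s$ in the variable $s$ on a short interval around $0$. On that interval the slices remain $C^1$-close to the common slice, and $\partial_sf_s$ remains uniformly close to such a convex combination. Hence $\eta$ still separates the branches at every crossing.
\end{proof}

\begin{lem}\label{lem:cap}
Let $\Sigma$ be a movie with generic first slice $\La$ and empty last slice. Suppose that at each crossing of $\La$ the height is non-zero and its absolute value is increasing. Then $\La$ is embedded and has a cap whose compact part is diffeomorphic to $\Sigma$.
\end{lem}

\begin{proof}
The slice $\La$ is embedded because its heights are non-zero. We may assume that the movie starts at $s=1$. If $(x,y,z)$ parametrizes $\La$, then the family $(x,sy,sz)$ for $0<s\leq1$ has $\eta=z$. It therefore has embedded projection $\pi$ and the same directions as $\Sigma$, and we attach it to $\Sigma$ by Lemma~\ref{lem:glue}.

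Now map the resulting surface to $(0,\infty)\times\R^3$ by $(s,x,y/s,\eta)$. This is an embedding, and $\lambda$ pulls back to
\[
s\,d\eta-y\,dx=d(s\eta-z).
\]
For small $s$ the image is the cylinder over $\La$ and the primitive vanishes.
\end{proof}

A \emph{curl} in the $xy$-projection is a crossing that bounds a monogon. The next lemma says that a sufficiently small growing curl can be carried through any movie.

\begin{lem}\label{lem:curl}
Let $\Sigma$ be a movie with generic first and last slices. Let $p(s)$, $s_0\leq s\leq s_1$, be a smooth path in $\Sigma$, parametrized by $s$, that avoids the critical points of $s$ and whose endpoints are not at crossings. Choose a side of the projected last slice at $p(s_1)$.

Then there is a movie on the same surface whose first and last slices are those of $\Sigma$ with one curl added at $p(s_0)$ and $p(s_1)$, respectively. The last curl lies on the chosen side. The areas of both curls are arbitrarily small and increasing, and all other crossings of these two slices keep their heights and directions.
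\end{lem}

\begin{proof}
Choose a smooth family of strict maps $\Phi_s$, defined on a fixed neighborhood of the origin, taking the $x$-axis to the arc of the slice through $p(s)$. Fix a Legendrian arc $Z$ that agrees with the $x$-axis outside a compact set and whose projection has a single crossing, a curl on the required side. Let $Z_s$ be the image of $Z$ under
\[
(x,y,z)\mapsto(\mu x,\mu y,\mu^2z),\qquad \mu=\delta e^s .
\]
For small $\delta>0$, replace the arc through $p(s)$ by the corresponding part of $\Phi_s(Z_s)$. This gives a new Legendrian immersion of $\Sigma$, with projection $\pi_\delta$.

The function $\eta$ of the family $Z_s$ is $O(\delta^2)$. Applying $\Phi_s$ adds to it the contact Hamiltonian of $\Phi_s$, which is a fixed smooth function. With the evident parametrization, it follows that $\pi_\delta\to\pi$ uniformly as $\delta\to0$. Since $\pi$ is injective and $\Sigma$ is compact, two points identified by $\pi_\delta$ must be close in $\Sigma$ when $\delta$ is small. They cannot both lie in the unchanged part, so both lie on the arc $\Phi_s(Z_s)$. They are therefore the two preimages of the crossing of the curl. The height of this crossing is a non-zero multiple of $e^{2s}$, so $\eta$ separates them by~\eqref{eq:height}. Thus $\pi_\delta$ is an embedding.
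\end{proof}

\subsection{Heights and areas}
Let $C$ be an immersed closed plane curve with connected image, possibly with several components. Assume that its singular points are double points, each either transverse or a quadratic tangency. A \emph{corner} of a complementary region is a place where its boundary passes from one branch to the other. A crossing has four corners and a tangency has two.

Given a height difference at each double point, we assign to each corner the value $z_{\mathrm{out}}-z_{\mathrm{in}}$, where the boundary is traversed with the region on its left. At a crossing, opposite corners have equal values and adjacent corners have opposite values. If the heights come from a Legendrian lift of $C$, then Stokes' theorem gives
\begin{equation}\label{eq:area}
\operatorname{Area}(F)=\text{the sum of the corner values of }F
\end{equation}
for every bounded region $F$.

\begin{lem}\label{lem:realize}
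Prescribe heights at the double points of $C$ so that the right side of~\eqref{eq:area} is positive for every bounded region. Then there is a compactly supported diffeomorphism $\phi$ of the plane, area-preserving near the double points, such that $\phi(C)$ has a Legendrian lift with these heights. The lift can be chosen to vary smoothly along a smooth path of prescriptions. If all double points are transverse, any two such lifts differ by a strict map.
\end{lem}

\begin{proof}
Choose an area form that gives each bounded region the area required by~\eqref{eq:area}, and that is standard near the double points and outside a compact set. By adjusting it in the unbounded region, we may assume that it differs from the standard form by a form of total integral zero. Moser's argument then produces $\phi$, also in families.

The equation $dz=y\,dx$ determines $z$ up to a constant on each arc between double points. The obstruction to choosing the constants with the prescribed heights is a class in $H^1(C;\R)$. Its value on the boundary of a bounded region is, up to sign, the difference of the two sides of~\eqref{eq:area}. These boundaries generate $H_1(C)$, so the lift exists.

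For uniqueness, let $\omega_0,\omega_1$ be the pullbacks of the standard area form under two choices of $\phi$, and let $\beta$ be a compactly supported primitive of $\omega_1-\omega_0$. All periods of $\beta$ on the graph $C$ vanish by~\eqref{eq:area}. As the double points are transverse, we can subtract an exact form so that $\beta$ vanishes on the tangent lines of $C$. The Moser flow then preserves $C$, and gives an area-preserving diffeomorphism between the two projections. After applying a lift of this diffeomorphism, the two Legendrians differ by a vertical translation on each component. The translations agree because the heights agree and $C$ is connected.
\end{proof}

\subsection{Moves on weighted graphs}
Let $\Gamma$ be a connected bipartite plane graph with at least one edge. Its \emph{medial curve} $C(\Gamma)$ is the projected boundary of the surface made from a disk at each vertex and a half-twisted band along each edge. The crossings of $C(\Gamma)$ correspond to the edges of $\Gamma$, and its regions correspond to the vertices and faces. We orient $C(\Gamma)$ counterclockwise around the vertices of one color and clockwise around the others.

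\begin{defn}
A \emph{weighted graph} $G$ is such a graph in which each edge $e$ has a weight $w(e)\in\R$ and is labeled either \emph{rising} or \emph{falling}. The \emph{areas} of a vertex $v$ and of a bounded face $F$ are
\[
A(v)=\sum_{e\ni v}w(e),\qquad A(F)=-\sum_{e\subset\partial F}w(e),
\]
where the second sum counts edges with multiplicity. We call $G$ \emph{admissible} if all areas are positive. A \emph{realization} of $G$ is a Legendrian immersion whose projection is planar isotopic to $C(\Gamma)$, with value $w(e)$ at the two corners of the crossing $e$ that lie in vertex regions.
\end{defn}

By Lemma~\ref{lem:realize}, an admissible weighted graph has a realization, unique up to strict maps. A \emph{movie from $G$ to $G'$} is a movie whose first and last slices realize $G$ and $G'$, with each weight moving in the direction of its label. By uniqueness and Lemma~\ref{lem:glue}, such movies can be concatenated.

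We use four moves.
\begin{itemize}
\item \textbf{Deformation.} Change the weights linearly, weakly increasing those of rising edges and weakly decreasing those of falling edges.
\item \textbf{Contraction.} Suppose that a vertex of degree two and area zero has distinct neighbors, one rising edge and one falling edge. Contract both edges.
\item \textbf{Splitting.} This is the inverse of a contraction.
\item \textbf{Cutting.} Delete a rising edge that is not a bridge and whose weight has just been increased from a negative value to zero.
\end{itemize}
A sequence of moves is \emph{legal} if it begins and ends with admissible graphs and all areas remain positive, except for the area of the middle vertex at the moment of a contraction or splitting. Since areas are linear in the weights, it suffices to check this at the ends of each deformation.

\begin{prop}\label{prop:moves}
A legal sequence from $G$ to $G'$ gives an orientable movie from $G$ to a weighted graph that differs from $G'$ by an arbitrarily small change of weights. On this movie, $s$ has one saddle point for each cut and no other critical points.
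\end{prop}

\begin{proof}
Insert constant deformations so that the sequence begins and ends with a deformation and the other moves are separated by deformations. At the end of the $j$th deformation, add $j\delta$ to every rising weight and subtract $j\delta$ from every falling weight. Do this also for edges created at that moment, but not for an edge about to be cut. The middle vertex of a contraction or splitting keeps area zero. For small $\delta>0$ the sequence is still legal, and every weight now changes strictly in every deformation.

A strict deformation between admissible weights gives a movie, by Lemma~\ref{lem:realize} and~\eqref{eq:height}. So it suffices to construct a short movie for each of the other moves, whose first and last weights are as close as we like to those at the moment of the move. Consecutive short movies can then be joined by strict deformations, because the admissible weights on a graph form a convex set.

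\textbf{Contraction and splitting:} Collapse the bigon of the middle vertex to a quadratic tangency. Its two edges have opposite weights, and we use these as the values of the two corners at the tangency. Every remaining bounded region has positive corner sum, so Lemma~\ref{lem:realize} gives a Legendrian lift $\gamma$. For a function $\eta$ on the domain of $\gamma$, consider the family of $1$-jets of $s\eta$ for small $|s|$. If $\theta$ is a parameter on $\gamma$, then
\[
\partial_\theta\eta=\partial_sy\,\partial_\theta x-\partial_\theta y\,\partial_sx ,
\]
so $d\eta$ determines the normal velocity of the projection. Choose $d\eta$ at the two preimages of the tangency so that the bigon disappears or appears, as required. Choose the values of $\eta$ at the two preimages of each double point to be distinct and to give the prescribed direction. At the tangency one choice serves both edges of the bigon, since their weights are measured with opposite signs and their labels are opposite. For small $|s|$ this family is a movie.

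\textbf{Cutting:} Consider the Legendrian surface parametrized by $(x,v)$, with
\[
s=x^2-v^2,\qquad y=2xv,\qquad \eta=-v,\qquad z=\tfrac23v^3 .
\]
Its projection $\pi$ is embedded, since $(x,\eta)$ determines $(x,v)$. For $s<0$ the slice has one crossing. The corners to its left and right have value $-\tfrac43(-s)^{3/2}$, which increases to zero. For $s>0$ the crossing is smoothed so that the regions above and below it are joined. At $s=0$ the projection is the pair of parabolas $y=\pm2x^2$, with height zero at the tangency.

Replace the crossing of the cut edge by this tangency, with the two vertex regions on the left and right. Lemma~\ref{lem:realize} gives a Legendrian lift with the prescribed weights that agrees near the tangency with the model, up to a strict map. Near the ends of the four arcs leaving the tangency, the model slices for small $|s|$ are $1$-jets of functions $f_s$ with $f_0=0$. Extend $f_s$ over the rest of the curve, so that $\partial_sf_s$ gives the prescribed direction at every other crossing. For small $|s|$ we obtain a movie with a single saddle point.

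Finally, each move preserves the coloring of the vertices, and hence the orientation of the slices away from the modification. So the surface is orientable.
\end{proof}

\begin{lem}\label{lem:max}
If $G$ is a single falling edge of positive weight, then there is a movie from $G$ to the empty set whose surface is a disk.
\end{lem}

\begin{proof}
Use the Legendrian surface $s=-x^2-v^2$, $y=-2xv$, $\eta=-v$, $z=\tfrac23v^3$. Its projection $\pi$ is embedded. Its slice at $s<0$ is a figure eight whose lobes have the decreasing area $\tfrac43(-s)^{3/2}$, and its slices at $s>0$ are empty.
\end{proof}

\section{Caps of Minimal Genus}\label{sec:genusone}

In this section, we apply the moves of Section~\ref{sec:movies} to a trefoil to obtain a cap of genus one. We then use Lemma~\ref{lem:saddles} to pass to all positive torus knots.

\subsection{A cap of genus one}

\begin{thm}\label{thm:genusone}
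The knot $S_+S_-(T)$ has an orientable exact Lagrangian cap of genus one.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\small},
 vx/.style={circle,fill,inner sep=1.5pt}]
\begin{scope}
\node[vx,label=above:$P$] (P) at (0,1) {};
\node[vx,label=below:$Q$] (Q) at (0,-1) {};
\draw[dashed] (P) .. controls (-1.3,0.5) and (-1.3,-0.5) .. node[left] {$b_1$} (Q);
\draw[dashed] (P) -- node[right] {$b_0$} (Q);
\draw[dashed] (P) .. controls (1.3,0.5) and (1.3,-0.5) .. node[right] {$b_2$} (Q);
\draw (Q) -- node[below] {$k_1$} (-1.4,-1.4) node[vx] {};
\draw (Q) -- node[below] {$k_0$} (1.4,-1.4) node[vx] {};
\draw (P) -- node[above] {$k_2$} (1.4,1.4) node[vx] {};
\end{scope}
\begin{scope}[xshift=6cm]
\node[vx,label=above:$P$] (P) at (0,1) {};
\node[vx,label=below:$Q$] (Q) at (0,-1) {};
\node[vx,label=above:$M_1$] (M) at (-1.6,0.3) {};
\node[vx,label=below:$N_1$] (N) at (-1.6,-1) {};
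\draw[dashed] (P) -- node[above] {$b_1$} (M);
\draw (M) -- node[right] {$e_1$} (N);
\draw[dashed] (N) -- node[below] {$c_1$} (Q);
\draw[dashed] (P) -- node[right] {$b_0$} (Q);
\draw[dashed] (P) .. controls (1.3,0.5) and (1.3,-0.5) .. node[right] {$b_2$} (Q);
\draw (M) -- node[below] {$k_1$} (-2.8,0.3) node[vx] {};
\draw (Q) -- node[below] {$k_0$} (1.4,-1.4) node[vx] {};
\draw (P) -- node[above] {$k_2$} (1.4,1.4) node[vx] {};
\end{scope}
\begin{scope}[xshift=11cm]
\node[vx,label=above:$P$] (P) at (0,1) {};
\node[vx,label=below:$Q$] (Q) at (0,-1) {};
\node[vx,label=below:$N_1$] (N) at (-1.6,-1) {};
\node[vx,label=above:$N_2$] (O) at (1.6,1) {};
\draw[dashed] (P) -- node[right] {$b_0$} (Q);
\draw[dashed] (N) -- node[below] {$c_1$} (Q);
\draw[dashed] (P) -- node[above] {$c_2$} (O);
\draw (Q) -- node[below] {$k_0$} (1.4,-1.4) node[vx] {};
\end{scope}
\end{tikzpicture}
\caption{The graph $G_0$, the graph after the first splitting, and the tree $G_1$. Solid edges are rising and dashed edges are falling.}
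\label{fig:graphs}
\end{figure}

\begin{proof}
Let $G_0$ be the weighted graph on the left of Figure~\ref{fig:graphs}. The vertices $P$ and $Q$ are joined by three falling edges $b_1,b_0,b_2$, in this order, each of weight $-1$. There are three rising pendant edges in the outer face: $k_0$ and $k_1$ at $Q$, and $k_2$ at $P$. Their weights are
\[
w(k_0)=7,\qquad w(k_1)=10,\qquad w(k_2)=13 .
\]
For $i=1,2$, let $F_i$ be the face between $b_0$ and $b_i$.

\textbf{The two saddles:} Perform the following moves.
\begin{enumerate}
\item Split $Q$ into a path $M_1,N_1,Q$, moving $b_1$ and $k_1$ to $M_1$. The edge $e_1=M_1N_1$ is rising with weight $-8$, and $c_1=N_1Q$ is falling with weight $8$.
\item Deform $w(e_1)$ to $0$ and $w(b_1)$ to $-9$. Cut $e_1$.
\item Deform $w(b_1)$ to $-10$. Contract the edges $b_1,k_1$ at $M_1$, and call the new vertex $P$.
\item Split $P$ into a path $M_2,N_2,P$, moving $b_2$ and $k_2$ to $M_2$. The edge $e_2=M_2N_2$ is rising with weight $-11$, and $c_2=N_2P$ is falling with weight $11$.
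\item Deform $w(e_2)$ to $0$ and $w(b_2)$ to $-12$. Cut $e_2$.
\item Deform $w(b_2)$ to $-13$. Contract the edges $b_2,k_2$ at $M_2$, and call the new vertex $Q$.
\end{enumerate}
The edge $e_i$ separates $F_i$ from the outer face, so it is not a bridge. The leaf at the end of $k_i$ has area $w(k_i)>0$. The following table lists all other areas, just after each splitting and just before each cut or contraction.
\[
\begin{array}{c|cccccccc}
\text{step}&P&Q&M_1&N_1&F_1&M_2&N_2&F_2\\ \hline
\text{start}&10&14& & &2& & &2\\
1&10&13&1&0&2& & &2\\
2&2&13&1&8&2& & &2\\
3&1&13&0&8& & & &2\\
4&10&13& &8& &1&0&2\\
5&10&2& &8& &1&11&2\\
6&10&1& &8& &0&11&
\end{array}
\]
The sequence is therefore legal. It ends at the tree $G_1$ on the right of Figure~\ref{fig:graphs}, with
\[
w(b_0)=-1,\qquad w(c_1)=8,\qquad w(c_2)=11,\qquad w(k_0)=7 .
\]
Proposition~\ref{prop:moves} gives an orientable movie $\Sigma_1$ from $G_0$ to this tree, with final weights within $1/10$ of these values. The only critical points of $s$ on $\Sigma_1$ are two saddles.

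\textbf{One more curl:} Since $s$ has no interior minimum, a generic point on the boundary of the final region $N_1$ is joined to the first slice by a gradient line that misses the saddles. Apply Lemma~\ref{lem:curl} to this path, putting the last curl outside $N_1$. The new movie $\Sigma_1'$ starts at a realization of $G_0$ with one extra curl. It ends at the same tree as before, with an extra rising pendant edge $k$ at $N_1$ of weight $\varepsilon\in(0,1/10)$.

\textbf{Closing the surface:} Deform $w(c_1)$ to $-\varepsilon$. The area of $N_1$ decreases to zero, while that of $Q$ stays above $5$. Contract the edges $c_1,k$ at $N_1$. Now $Q$ has degree two, with edges $b_0$ and $k_0$. Deform $w(b_0)$ to $-w(k_0)$. The area of $Q$ decreases to zero, while that of $P$ stays above $3$. Contract the edges $b_0,k_0$ at $Q$.

This sequence is legal and leaves only the falling edge $c_2$, of positive weight. By Proposition~\ref{prop:moves} and Lemma~\ref{lem:max}, the movie $\Sigma_1'$ extends to an orientable movie $\Sigma$ with empty last slice. It has two saddles and one maximum, so it is connected and $\chi(\Sigma)=-1$.

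\textbf{The negative end:} Let $\La$ be the first slice. In $G_0$ the rising edges have positive weights and the falling edges have negative weights, and the extra curl is growing. Lemma~\ref{lem:cap} therefore shows that $\La$ has an orientable cap with Euler characteristic $-1$.

The Lagrangian projection of $\La$ is the three-crossing trefoil diagram with four curls added. A curl in a Lagrangian projection is a negative crossing. Thus the edges of positive weight are negative crossings, and $b_0,b_1,b_2$ are positive crossings. It follows that $\La$ is a right-handed trefoil with $\tb(\La)=3-4=-1$, and its cap has genus one. By~\eqref{eq:classical}, $\rot(\La)=0$. Legendrian torus knots are determined by their knot type, $\tb$ and $\rot$~\cite{EH01}, so $\La$ is Legendrian isotopic to $S_+S_-(T)$.
\end{proof}

\subsection{Positive torus knots}

\begin{thm}\label{thm:torus}
Let $\La$ be a Legendrian $(p,q)$ torus knot with $2\leq p<q$, and let $g=(p-1)(q-1)/2$. Then $\La$ has an orientable exact Lagrangian cap if and only if $\rot(\La)=0$ and $\tb(\La)\leq1-2g$.
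\end{thm}

\begin{proof}
The genus of a cap is at least the slice genus of $\La$, which equals $g$~\cite{KM}. The conditions are therefore necessary by~\eqref{eq:classical}.

For a positive word $\beta$ in the standard generators $\tau_1,\dots,\tau_{p-1}$ of the braid group, let $\La_\beta$ have the front
\[
\ell_1\ell_2\cdots\ell_p\,\tilde\beta\,r_p\cdots r_2r_1,
\]
where $\tilde\beta$ is obtained from $\beta$ by replacing each $\tau_j$ with $\sigma_{p+j}$. This is the closure of $\beta$, and $\tb(\La_\beta)$ is the length of $\beta$ minus $p$. If $\beta$ ends with $\tau_j$, a planar isotopy moves the last crossing past the first $j-1$ right cusps. It then appears in a subword $\sigma_{m+1}r_m$ with $m=p-j+1$. By Lemma~\ref{lem:saddles}(1), deleting the last letter of $\beta$ is an oriented pinch up to isotopy.

Take $\beta=(\tau_1\cdots\tau_{p-1})^q$, so that $\La_\beta$ is the max-tb $(p,q)$ torus knot, with $\tb=2g-1$ and $\rot=0$. The first $p+1$ letters of $\beta$ form the word $\tau_1^3$ if $p=2$, and the word $\tau_1\cdots\tau_{p-1}\tau_1\tau_2$ if $p\geq3$. In both cases the closure is a right-handed trefoil with $\tb=1$, which is $T$. We reach it by deleting $q(p-1)-(p+1)=2g-2$ letters. Applying Lemma~\ref{lem:saddles}(2) and adding two more stabilizations gives
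\[
S_+^{2g-1}S_-^{2g-1}(\La_\beta)\up S_+S_-(T).
\]
By Theorems~\ref{thm:genusone} and~\ref{thm:lin}(1), the knot $S_+^nS_-^n(\La_\beta)$ has an orientable cap for every $n\geq2g-1$. By~\cite{EH01}, these are all the Legendrian $(p,q)$ torus knots with $\rot=0$ and $\tb\leq1-2g$.
\end{proof}

\section{Caps for Non-destabilizable Knots}\label{sec:nondestab}

In this section, we prove Theorem~\ref{thm:C}. We begin by reviewing rectangular diagrams. We then exhibit two diagrams that become stabilized after one saddle, and show that neither represents a stabilized knot. Finally, we construct the caps.

\subsection{Rectangular diagrams}
A \emph{rectangular diagram} $R$ of size $n$ has two vertices in each row and each column of an $n\times n$ grid, joined by horizontal and vertical edges. We number the columns from the left and the rows from the bottom. The \emph{span} of a column is the interval $[i,j]$ between the rows of its two vertices, and the span of a row is defined likewise. We specify $R$ by listing its column spans.

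Rotate $R$ counterclockwise by $45^\circ$, turn the corners pointing left or right into cusps, and smooth the others. The result is the front of a Legendrian link $\La(R)$. Its cusps come from the northwest and southeast corners of $R$.

Two adjacent columns, or two adjacent rows, may be \emph{exchanged} if their spans have four distinct endpoints and are nested or disjoint. We regard the first and last columns as adjacent, and likewise the first and last rows. Exchanges and cyclic permutations preserve the Legendrian isotopy class of $\La(R)$. We use the following theorem of Dynnikov and Prasolov.

\begin{thm}[\cite{DP}]\label{thm:dp}
If $\La(R)$ is stabilized, then exchanges and cyclic permutations take $R$ to a diagram that admits a destabilization move. In particular, in that diagram some edge joins two adjacent rows or two adjacent columns.
\end{thm}

Our two diagrams are
\begin{align*}
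R_1&=\big([1,5],[3,6],[4,7],[5,8],[6,9],[2,7],[1,3],[4,8],[2,9]\big),\\
R_2&=\big([5,8],[3,6],[4,7],[5,9],[6,10],[2,8],[1,3],[4,9],[2,10],[1,7]\big).
\end{align*}
Both represent knots. We write $\La_i=\La(R_i)$.

\subsection{A saddle that creates a zigzag}

\begin{prop}\label{prop:saddle}
Up to isotopy, there is a saddle cobordism from $\La_1$ to a stabilized knot, and an oriented saddle cobordism from $\La_2$ to a stabilized two-component link.
\end{prop}

\begin{proof}
Let $R$ be either diagram, and let $n\in\{9,10\}$ be its size. In both cases column $1$ has a vertex in row $5$, and the columns $2,3,4,5$ and $7,8,9$ have spans
\[
[3,6],\ [4,7],\ [5,n-1],\ [6,n]\qquad\text{and}\qquad[1,3],\ [4,n-1],\ [2,n].
\]
Define $R'$ by replacing the spans of columns $7$ and $8$ with $[1,4]$ and $[3,n-1]$.

The diagrams $R$ and $R'$ differ only near the four grid points in columns $7,8$ and rows $3,4$. After rotation, three strands enter this region from the left. From top to bottom they are column $8$, row $4$ and row $3$. One strand, column $7$, leaves on the right. In $\La(R)$ the top two strands meet in a cusp. In $\La(R')$ the bottom two strands cross before that cusp. So the front changes from $u\,r_m\,v$ to $u\,\sigma_{m+1}r_m\,v$, and Lemma~\ref{lem:saddles}(1) gives a saddle from $\La(R)$ to $\La(R')$.

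Now apply the following exchanges to $R'$, in order. In each case the two spans are nested.
\[
\begin{array}{l|l}
\text{exchange}&\text{spans before the exchange}\\ \hline
\text{columns }8,9&[3,n-1],\ [2,n]\\
\text{rows }n-1,n&[4,9],\ [5,8]\\
\text{columns }4,5&[5,n],\ [6,n-1]\\
\text{rows }5,6&[1,5],\ [2,4]\\
\text{rows }3,4&[2,9],\ [3,7]\\
\text{columns }2,3&[4,5],\ [3,7]
\end{array}
\]
Afterwards, columns $3$ and $4$ have spans $[4,5]$ and $[5,n-1]$. Row $5$ is thus an edge without crossings that joins a northwest corner to a southeast corner. It gives a zigzag in the front, so $\La(R')$ is stabilized.

It remains to count components. The diagram $R_1'$ visits its rows in the cyclic order $(1,5,8,3,6,9,2,7,4)$, so it is a knot. The diagram $R_2'$ has two components, which visit the rows $(1,7,4)$ and $(5,8,2,10,6,3,9)$. A saddle that splits a knot into two components is oriented, for the induced orientation of the link.
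\end{proof}

\subsection{Non-destabilizability}

\begin{prop}\label{prop:maxtb}
The knot $\La_1$ is a max-tb representative of $m(10_{132})$.
\end{prop}

\begin{proof}
Ng, Ozsv\'ath and Thurston give a Legendrian $m(10_{132})$ knot $L_1$ with $\tb=-1$~\cite[Section 3.1]{NOT}. Its grid markings are
\[
X=(10,3,8,4,1,7,9,5,6,2),\qquad O=(5,9,1,2,3,10,6,8,4,7).
\]
The maximal $\tb$ of this knot type is $-1$ by~\cite{Ng}. The fronts in~\cite{NOT} are obtained by clockwise rotation. Reflecting a front in the vertical axis preserves its Legendrian isotopy class, so in our convention $L_1$ is represented by the same columns in reverse order:
\[
\big([2,7],[4,6],[5,8],[6,9],[7,10],[1,3],[2,4],[1,8],[3,9],[5,10]\big).
\]
Move row $1$, of span $[6,8]$, cyclically to the top. Then exchange it downwards past the two rows of spans $[5,10]$ and $[4,9]$. Together with columns $6$ and $8$ and the row below it, it now forms a kink with two cusps and one crossing. Removing the kink by a Reidemeister~I move and renumbering gives
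\[
\big([1,6],[3,5],[4,7],[5,8],[6,9],[2,7],[1,3],[2,8],[4,9]\big).
\]
Exchanging rows $5,6$, columns $4,5$, rows $8,9$ and columns $8,9$, in this order, produces $R_1$.
\end{proof}

\begin{prop}\label{prop:nondestab}
The knot $\La_2$ is non-destabilizable.
\end{prop}

\begin{table}[ht]
\centering
\footnotesize
\begin{tabular}{c|c|c|l}
&column spans&row spans&exchanges\\ \hline
$D_{-6}$&\texttt{17 68 47 59 6t 28 13 29 4t 35}&\texttt{17 68 7t 39 4t 25 13 26 48 59}&$\mathsf c_{10}$\\
$D_{-5}$&\texttt{35 68 47 59 6t 28 13 29 4t 17}&\texttt{7t 68 17 39 14 25 3t 26 48 59}&$\mathsf c_{10},\mathsf c_1$\\
$D_{-4}$&\texttt{68 35 47 59 6t 28 13 29 4t 17}&\texttt{7t 68 27 39 24 15 3t 16 48 59}&$\mathsf c_1,\mathsf r_5$\\
$D_{-3}$&\texttt{58 36 47 69 5t 28 13 29 4t 17}&\texttt{7t 68 27 39 15 24 3t 16 48 59}&$\mathsf r_5,\mathsf c_4$\\
$D_{-2}$&\texttt{58 36 47 5t 69 28 13 29 4t 17}&\texttt{7t 68 27 39 14 25 3t 16 58 49}&$\mathsf c_4,\mathsf r_9$\\
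$D_{-1}$&\texttt{58 36 47 59 6t 28 13 2t 49 17}&\texttt{7t 68 27 39 14 25 3t 16 49 58}&$\mathsf r_9,\mathsf c_8$\\
$D_{0}$&\texttt{58 36 47 59 6t 28 13 49 2t 17}&\texttt{7t 69 27 38 14 25 3t 16 48 59}&$\mathsf c_8,\mathsf c_7$\\
$D_{1}$&\texttt{58 36 47 59 6t 28 49 13 2t 17}&\texttt{8t 69 28 37 14 25 3t 16 47 59}&$\mathsf c_7,\mathsf r_3$\\
$D_{2}$&\texttt{58 46 37 59 6t 28 39 14 2t 17}&\texttt{8t 69 37 28 14 25 3t 16 47 59}&$\mathsf r_3,\mathsf c_2$\\
$D_{3}$&\texttt{58 37 46 59 6t 28 39 14 2t 17}&\texttt{8t 69 27 38 14 35 2t 16 47 59}&$\mathsf c_2,\mathsf r_6$\\
$D_{4}$&\texttt{58 36 47 59 7t 28 39 14 2t 16}&\texttt{8t 69 27 38 14 2t 35 16 47 59}&$\mathsf r_6,\mathsf r_7$\\
$D_{5}$&\texttt{57 36 48 59 8t 27 39 14 2t 16}&\texttt{8t 69 27 38 14 2t 16 35 47 59}&$\mathsf r_7,\mathsf c_5$\\
$D_{6}$&\texttt{57 36 48 59 27 8t 39 14 2t 16}&\texttt{8t 59 27 38 14 2t 15 36 47 69}&$\mathsf c_5$
\end{tabular}
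\medskip
\caption{The exchange class of $R_2=D_0$. A span $[i,j]$ is written \texttt{ij}, with \texttt{t} standing for $10$. The move $\mathsf c_i$ exchanges columns $i$ and $i+1$ modulo $10$, and $\mathsf r_i$ does the same for rows.}
\label{tab:class}
\end{table}

\begin{proof}
Table~\ref{tab:class} lists thirteen diagrams $D_{-6},\dots,D_6$, with $D_0=R_2$. In each diagram, every pair of cyclically adjacent spans is interleaved, except for the pairs named in the last column. These are therefore the only available exchanges, and they take $D_i$ to $D_{i-1}$ or $D_{i+1}$. Up to cyclic permutations, the table thus contains every diagram that can be reached from $R_2$. No span in the table has endpoints that are consecutive modulo $10$. The claim follows from Theorem~\ref{thm:dp}.
\end{proof}

\subsection{Construction of the caps}

\begin{thm}\label{thm:maxtb}
The max-tb knot $\La_1$ has a non-orientable exact Lagrangian cap, and an exact Lagrangian cobordism to every Legendrian knot.
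\end{thm}

\begin{proof}
By Proposition~\ref{prop:saddle} and Theorem~\ref{thm:cst}, there is a non-orientable exact cobordism from $\La_1$ to $S_+S_-(J)$ for every Legendrian knot $J$. Theorem~\ref{thm:lin}(1) continues it to $J$. For $J=T$, we can instead attach the cap of Theorem~\ref{thm:genusone}.
\end{proof}

An orientable cap may require many zigzags. We obtain them from a family of max-tb $2$-bridge knots, on which one pair of zigzags can be traded for arbitrarily many. For $k\geq1$, let $B_k$ be the knot with front
\[
\ell_1\ell_3\,\sigma_2^2\,\sigma_1^{2k}\,\sigma_2\,r_3r_1,
\]
oriented so that the upper branch of the first cusp points to the right.

\begin{lem}\label{lem:amplify}
Each $B_k$ maximizes $\tb$ in its knot type. There is a Legendrian knot $B'$, independent of $k$, such that $S_+S_-(B_k)\up S_+^kS_-^k(B')$.
\end{lem}

\begin{proof}
Place switches at the first $\sigma_2$ and at every $\sigma_1$ other than the first and last. This is an ungraded normal ruling: the two ruling disks are disjoint at the first switch and nested at the others. A front with a normal ruling maximizes $\tb$ by~\cite{Rut}.

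The two strands entering $\sigma_1^{2k}$ are the branches of the first cusp, so they have opposite directions. An oriented pinch between them gives the two-component link
\[
H_k=\ell_1\ell_3\,\sigma_2^2\,r_1\ell_1\,\sigma_1^{2k}\,\sigma_2\,r_3r_1 .
\]
Replacing $\ell_1$ by $\ell_1\sigma_1$ is a stabilization. Successive replacements have opposite signs, since each reverses the direction in which the cusp is traversed. Thus $H_k$ is obtained from $H_0$ by $k$ stabilizations of each sign. By Lemma~\ref{lem:saddles}(3), there is a knot $B'$ with $H_0\up B'$. Lemma~\ref{lem:saddles}(2) now gives $S_+S_-(B_k)\up H_k\up S_+^kS_-^k(B')$.
\end{proof}

Write $-\La$ for $\La$ with the opposite orientation.

\begin{thm}\label{thm:orientable}
Let $J$ be a non-destabilizable Legendrian knot. The knots
\[
X_k=J\,\#\,(-J)\,\#\,\La_2\,\#\,(-\La_2)\,\#\,B_k\,\#\,(-B_k)
\]
are non-destabilizable and pairwise distinct. For all large $k$, they have orientable exact Lagrangian caps.
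\end{thm}

\begin{proof}
Etnyre and Honda proved that the decomposition of a Legendrian knot into topologically prime summands is unique up to permuting summands and shifting stabilizations between them~\cite{EH03}. Hence a connected sum of non-destabilizable knots is non-destabilizable. This applies to $X_k$ by Proposition~\ref{prop:nondestab} and Lemma~\ref{lem:amplify}. The crossings in $\sigma_1^{2k}$ are negative, so $\tb(X_k)$ strictly decreases with $k$, and the knots are distinct.

By Proposition~\ref{prop:saddle} and Lemma~\ref{lem:saddles}(3), there are a knot $K$ and a sign such that $\La_2\up S_\pm(K)$. Reversing orientations gives $-\La_2\up S_\mp(-K)$. Therefore
\[
X_k\up J\,\#\,(-J)\,\#\,K\,\#\,(-K)\,\#\,S_+S_-(B_k)\,\#\,(-B_k).
\]
Apply Lemma~\ref{lem:amplify} to $S_+S_-(B_k)$. Then move one of the resulting pairs of zigzags to $-B_k$, and apply the lemma again with orientations reversed. We obtain
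\[
X_k\up S_+^{2k-1}S_-^{2k-1}(Y),\qquad Y=J\,\#\,(-J)\,\#\,K\,\#\,(-K)\,\#\,B'\,\#\,(-B').
\]
The knot $Y$ does not depend on $k$, and $\rot(Y)=0$. By Theorem~\ref{thm:lin}(2), the knot $S_+^{2k-1}S_-^{2k-1}(Y)$ has an orientable cap for all large $k$. Concatenation gives an orientable cap of $X_k$.
\end{proof}

\end{document}
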